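\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,cite,enumerate}
\usepackage{hyperref}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\E{\mathbb{E}}
\def\bL{\mathbb{L}}
\def\cC{\mathcal{C}}
\def\vep{\varepsilon}
\def\dd{\mathrm{d}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\title{Precise upper deviations for the maximum of a branching random walk without the $L\log L$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find an asymptotic equivalent for the upper large deviation probability of the maximum of a branching random walk under Cram\'er's condition on the intensity measure alone. No $L\log L$ condition and no regularity of the offspring tail is assumed. In the non-lattice case, the conditioned extremal process converges in the same generality. Without Cram\'er's condition, and with no assumption on the variance, we compare this probability with the first moment, and we show that the constant in the comparison is positive if and only if the $L\log L$ condition holds.
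\end{abstract}

\section{Introduction}
A branching random walk on $\R$ starts from one particle at the origin. In each generation, every particle is replaced by its children, whose displacements from their parent form an independent copy of a given point process. Let $V(u)$ and $|u|$ denote the position and the generation of a particle $u$, and set
\[Z_n:=\sum_{|u|=n}\delta_{V(u)},\qquad M_n:=\max_{|u|=n}V(u),\qquad \max\varnothing:=-\infty.\]
In the supercritical case, under an exponential moment assumption, $M_n/n$ converges on survival to a constant $x^*$, by the work of Hammersley \cite{hammersley}, Kingman \cite{kingman} and Biggins \cite{biggins}. A\"id\'ekon \cite{aidekon} obtained the limit law of the centred maximum.

This article concerns $\bP(M_n\geq nx)$ for $x>x^*$. Gantert and H\"ofelsauer \cite{gantert} computed its exponential rate. Precise estimates were obtained by Chauvin and Rouault \cite{chauvin} for branching Brownian motion, and by Rouault \cite{rouault} and Buraczewski and Ma\'slanka \cite{buraczewski} for certain branching random walks. The most general estimate we know of is due to Luo \cite{luo}, and is recalled below. Since then, Chataignier and Luo \cite{chataignier} have treated deviations of size $O(\sqrt n)$ from the typical position of $M_n$, and Stonner \cite{stonner} has studied weighted particle counts in the regime of one big jump. The results of \cite{luo,chataignier,stonner} all assume an $L\log L$ condition or a stronger one. Our aim is to find the asymptotics when this condition is dropped.

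Let $\mu:=\E Z_1\neq0$ be the intensity measure and $\psi(t):=\log\int e^{ty}\mu(\dd y)$. We do not assume supercriticality, and a particle may have infinitely many children. We fix $\theta>0$ such that
\begin{equation}\label{as1}
\int(1+|y|)e^{\theta y}\mu(\dd y)<\infty\quad\text{and}\quad\gamma:=\theta\psi'(\theta)-\psi(\theta)>0.
\end{equation}
Here $\psi'(\theta)$ is the mean of the law $e^{\theta y-\psi(\theta)}\mu(\dd y)$. We write $\sigma^2\in[0,\infty]$ for the variance of this law and $(S_n)$ for the random walk with this step law. The $L\log L$ condition is
\begin{equation}\label{llogl}
\E(W\log_+W)<\infty,\quad\text{where }W:=\sum_{|u|=1}e^{\theta V(u)-\psi(\theta)}.
\end{equation}
We call $\mu$ non-lattice if it is not carried by any set $a_0+h_0\Z$. Assuming \eqref{as1}, \eqref{llogl}, $\sigma^2<\infty$ and that $\mu$ is non-lattice, Luo \cite[Theorem 1.2]{luo} proved that, for some $C(\theta)\in(0,1]$ and uniformly in $y=O(\sqrt n)$,
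\begin{equation}\label{luo}
\bP(M_n\geq n\psi'(\theta)+y)\sim\frac{C(\theta)}{\theta\sigma\sqrt{2\pi n}}\exp\Big(-n\gamma-\theta y-\frac{y^2}{2\sigma^2n}\Big).
\end{equation}

Our main theorem uses only \eqref{as1} and the classical hypothesis for precise large deviations of a random walk \cite{bahadur,petrov}:
\begin{equation}\label{cramer}
\psi\text{ is finite in a neighbourhood of }\theta,\quad\text{and}\quad\sigma^2>0.
\end{equation}
Both are conditions on $\mu$ alone. The answer, however, depends on more than $\mu$. For a constant $A\geq1$ and $v\in\R$, write $v_+:=\max(v,0)$ and define
\[B(v):=A\sqrt{1+v_+}\,e^{v_+},\qquad\psi_v(t):=\log\E\Big(\sum_{|u|=1}e^{tV(u)};\,W\leq B(v)\Big).\]
Take $A$ large, and let $J$ be a small closed interval centred at $\bar c:=\psi(\theta)/\theta$. For $c\in J$, the equation $\psi_v(t)=ct$ then has a unique root $t_v(c)$ near $\theta$. These choices are made precise in Section \ref{rate}. We define $I_n(x)$ as the unique real number $w$ such that
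\begin{equation}\label{defI}
\min_{c\in J}\Big\{nc+\int_0^w\frac{\dd v}{t_v(c)}\Big\}=x.
\end{equation}
If $\psi_v$ is replaced by $\psi$, this gives the usual exponent $\sup_t\{tx-n\psi(t)\}$ for $x/n$ near $\psi'(\theta)$. Finally, set $\bL_n:=\R$ if $\mu$ is non-lattice, and $\bL_n:=na_0+h_0\Z$ if $\mu$ is carried by $a_0+h_0\Z$ with $h_0$ maximal.

\begin{theorem}\label{th1}
Assume \eqref{as1} and \eqref{cramer}. There exists $K\in(0,\infty)$ such that, for every sequence $x_n\in\bL_n$ with $x_n/n\to\psi'(\theta)$,
\[\bP(M_n\geq x_n)\sim\frac{K}{\sqrt n}\,e^{-I_n(x_n)}.\]
\end{theorem}

The exponent can be evaluated in terms of the truncated $L\log L$ moment
\[\ell(z):=\E\big(W\min(\log_+W,z)\big),\qquad z\geq0.\]

\begin{corollary}\label{cor}
Assume \eqref{as1} and \eqref{cramer}, and let $x_n=n\psi'(\theta)+y_n\in\bL_n$ with $y_n=O(\sqrt n)$.
\begin{enumerate}[(i)]
\item If \eqref{llogl} fails, then
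\[\bP(M_n\geq x_n)=\frac1{\sqrt n}\exp\Big(-n\gamma-\theta y_n-(1+o(1))\frac{\ell(\gamma n)}\gamma\Big).\]
\item If $\E(W(\log_+W)^p)<\infty$ for some $p>1/2$, then there is $K'\in(0,\infty)$, independent of $(y_n)$, such that
\begin{equation}\label{explicit}
\bP(M_n\geq x_n)\sim\frac{K'}{\sqrt n}\exp\Big(-n\gamma-\theta y_n-\frac{y_n^2}{2\sigma^2n}-\frac{\ell(\gamma n)}\gamma\Big).
\end{equation}
\end{enumerate}
\end{corollary}

The threshold $1/2$ cannot be lowered, see Proposition \ref{half}. The conditional limit theorem of \cite[Theorem 1.3]{luo}, on the other hand, has no such threshold. Let $\mathcal E_n:=\sum_{|u|=n}\delta_{V(u)-M_n}$, and endow point measures with the vague topology.

\begin{theorem}\label{th2}
Assume \eqref{as1}, \eqref{cramer} and that $\mu$ is non-lattice. There is a point process $D(\theta)$ such that, whenever $x_n/n\to\psi'(\theta)$, the law of $(\mathcal E_n,M_n-x_n)$ given $\{M_n\geq x_n\}$ converges to that of $(D(\theta),\mathbf e)$. Here $\mathbf e$ is exponential with parameter $\theta$ and independent of $D(\theta)$.
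\end{theorem}

Assumption \eqref{cramer} excludes the endpoints of the domain of $\psi$, which are allowed in \eqref{luo}. The next theorem covers them, and needs no condition on the variance or on the support of $\mu$.

\begin{theorem}\label{th3}
Assume only \eqref{as1}. The sequence $\E(e^{\theta M_n-n\psi(\theta)})$ is non-increasing, and its limit $C(\theta)$ satisfies
\begin{equation}\label{compare}
\sup_{x\in\R}e^{\theta x}\big|\bP(M_n\geq x)-C(\theta)\E Z_n([x,\infty))\big|=o\Big(\sup_{x\in\R}e^{\theta x}\E Z_n([x,\infty))\Big).
\end{equation}
Moreover, $C(\theta)>0$ if and only if \eqref{llogl} holds.
\end{theorem}

\begin{remark}
Suppose that $\mu$ is non-lattice and that $(S_n-b_n)/a_n$ converges to a stable law with density $\varphi$. Stone's theorem \cite{stone} states that $a_n\bP(S_n\in[x,x+h))-h\varphi((x-b_n)/a_n)\to0$ uniformly in $x$, for each $h>0$. Since $e^{\theta x-n\psi(\theta)}\E Z_n([x,\infty))=\E(e^{-\theta(S_n-x)};S_n\geq x)$, Theorem \ref{th3} gives
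\[\sup_{x\in\R}\Big|a_ne^{\theta x-n\psi(\theta)}\bP(M_n\geq x)-\frac{C(\theta)}\theta\varphi\Big(\frac{x-b_n}{a_n}\Big)\Big|\to0.\]
For $\sigma^2<\infty$ this recovers \eqref{luo} and shows that \eqref{llogl} is necessary for it. In general, \eqref{compare} cannot be replaced by a ratio limit at $x=n\psi'(\theta)$, see Proposition \ref{counter}.
\end{remark}

\begin{remark}
The constant $K$, which depends on $A$, is obtained as a limit and not in closed form. If both \eqref{llogl} and \eqref{cramer} fail, we obtain only the upper bound contained in \eqref{compare}. We do not treat the regime $x_n/n\to x^*$.
\end{remark}

Here is the idea behind \eqref{defI}. Suppose that each child has probability of order $1/B(v)$ to produce the required deviation. The first moment then overcounts the families with $W>B(v)$, and the tail of $M_n$ evolves almost as if these families were absent. A tail profile moving at speed $c$ must therefore decay at rate $t_v(c)$ at that depth, and \eqref{defI} is the envelope of these profiles. We prove that $n^{-1/2}e^{-I_n(x)}$ solves the recursion for $\bP(M_n\geq x)$ up to relative errors that are summable along an auxiliary Markov chain. A coupling then shows that the ratio of the two functions converges.

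Truncating the mean at a moving level is familiar from Seneta--Heyde norming, for which see \cite{bk}. Theorem \ref{th2} is analogous to the removal of moment conditions from Yaglom's theorem by Heathcote, Seneta and Vere-Jones \cite{hsv}. Taking envelopes is the classical method for Hamilton--Jacobi equations, and our Markov chain plays the role of the Brownian bridge in Bramson's analysis \cite{bramson} of the Fisher--KPP equation. The effect of a logarithmically singular nonlinearity on the front of that equation was studied by Bouin and Henderson \cite{bouin}. The proof of Theorem \ref{th3} is separate, and starts from the backward spine construction of \cite{berestycki,luo}.

Section \ref{pre} studies $I_n$ and constructs the Markov chain. Section \ref{limit} proves the convergence of the ratio. The results stated above are proved in Section \ref{proofs}, and Section \ref{examples} contains two examples.

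Throughout, $C$ is a finite positive constant whose value may vary, and $a\asymp b$ means $a/C\leq b\leq Ca$.

\section{Truncation of the reproduction law}\label{pre}
In this section and the next one, we assume \eqref{as1} and \eqref{cramer}.

\subsection{The rate function}\label{rate}
Fix $\delta\in(0,\theta/4)$ such that $\psi(t)<\infty$ and $t\psi'(t)>\psi(t)$ on a neighbourhood of $[\theta-4\delta,\theta+4\delta]$. The function $\psi(t)/t$ is strictly increasing there. Let $T:=[\theta-\delta,\theta+\delta]$, and fix $\eta>0$ such that $J:=[\bar c-6\eta,\bar c+6\eta]$ lies in the interior of $\{\psi(t)/t:t\in T\}$.

As $A\to\infty$, the function $\psi_v$ and its derivatives converge to those of $\psi$, uniformly on $T$ and in $v$. We fix $A$ so large that $\psi_v''(t)$ and $t\psi_v'(t)-\psi_v(t)$ are bounded below on $T$ by a positive constant independent of $v$, and that $\psi_v(t)=ct$ has a root $t_v(c)\in T$ for all $c\in J$ and all $v$. This root is unique. We allow $v=\infty$, with $\psi_\infty:=\psi$. Set
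\[\mu_v:=\E(Z_1;W\leq B(v)),\qquad g_v:=1/t_v,\qquad\gamma_v:=t_v\psi_v'(t_v)-\psi_v(t_v).\]
Implicit differentiation in $c$ gives
\begin{equation}\label{gder}
g_v'=-1/\gamma_v,\qquad g_v''=t_v^3\psi_v''(t_v)/\gamma_v^3.
\end{equation}
Hence $g_v\asymp-g_v'\asymp g_v''\asymp1$ and $|g_v'''|\leq C$, uniformly on $J$ and in $v$.

Let $\bar W:=\sum_{|u|=1}e^{\theta V(u)+2\delta|V(u)|}$, and let $\rho$ be the finite measure on $(0,\infty)$ with tail
\[\bar\rho(v):=\rho((v,\infty))=\E(\bar W;W>B(v)).\]
For $v<v'\leq\infty$ and $j\leq2$, we have $|\psi_v^{(j)}-\psi_{v'}^{(j)}|\leq C\rho((v,v'])$ on $T$. The same bound follows for $|t_v-t_{v'}|$, and then \eqref{gder} yields
\begin{equation}\label{gvar}
|g_v^{(j)}(c)-g_{v'}^{(j)}(c)|\leq C\rho((v,v']),\qquad c\in J,\quad j=0,1,2.
\end{equation}

Write $F_{n,w}(c):=nc+\int_0^wg_v(c)\dd v$. The difference quotients of $w\mapsto\min_JF_{n,w}$ lie in $[\frac1{\theta+\delta},\frac1{\theta-\delta}]$, and this minimum changes by at most $C$ when $n$ changes by one. So $I_n$ is well defined and continuous on $\R$, and
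\begin{equation}\label{lip}
|I_n(x)-I_{n-1}(x-y)-\theta y|\leq\delta|y|+C,\qquad|I_n(x)|\leq C(n+|x|).
\end{equation}
For $n\geq1$, the function $F_{n,w}$ is strictly convex if $w>0$ and strictly increasing if $w\leq0$. For $w=I_n(x)$, it thus has a unique minimizer $c_n(x)\in J$, which is continuous in $x$. We shall work in the nested regions
\[\cC_i:=\{(n,x):|c_n(x)-\bar c|\leq i\eta\},\qquad1\leq i\leq5.\]

There is a second description of $I_n$. For $t$ in the interval $T_0:=t_\infty(J)$, put
\[\lambda_v(t):=1-tg_v(\psi(t)/t),\qquad\Lambda(t,w):=\int_0^w\lambda_v(t)\dd v.\]
Since $\psi_v\leq\psi$, we have $t_v\geq t_\infty$. Together with \eqref{gvar}, this gives
\begin{equation}\label{lambda}
\lambda_v\geq0,\qquad|\lambda_v^{(j)}|\leq C\bar\rho(v)\quad(j=0,1,2).
\end{equation}
As $tF_{n,w}(\psi(t)/t)=n\psi(t)+w-\Lambda(t,w)$, the number $w=I_n(x)$ satisfies
\begin{equation}\label{legendre}
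w=\max_{t\in T_0}\{tx-n\psi(t)+\Lambda(t,w)\}.
\end{equation}

\begin{lemma}\label{cone}
If $(n,x),(n,x')\in\cC_5$, then $I_n(x)\asymp n$, $|x|\leq Cn$, $|x-x'|\leq Cn|c_n(x)-c_n(x')|$ and $\bP(M_n\geq x)>0$. If $x_n/n\to\psi'(\theta)$, then $I_n(x_n)/n\to\gamma$ and $c_n(x_n)\to\bar c$.
\end{lemma}
\begin{proof}
Let $w=I_n(x)$ and $c=c_n(x)$. Since $c$ is interior to $J$, we have $F_{n,w}'(c)=0$ and $F_{n,w}(c)=x$. By \eqref{gder}, these equations can be written as
\begin{equation}\label{char}
n=\int_0^w\frac{\dd v}{\gamma_v(c)},\qquad x=\int_0^w\frac{\psi_v'(t_v(c))}{\gamma_v(c)}\dd v.
\end{equation}
Thus $w\asymp n$ and $|x|\leq Cn$. Let $w',c'$ correspond to $x'$. The first identity gives $|w-w'|\leq Cn|c-c'|$, and hence the same bound for $|F_{n,w}(c)-F_{n,w'}(c')|$. Also, \eqref{char} shows that $x/n$ is an average of numbers strictly smaller than $\sup\operatorname{supp}\mu$. Therefore $\E Z_n([x,\infty))\geq\mu([x/n,\infty))^n>0$.

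By \eqref{gvar}, $F_{n,\gamma n}(c)/n\to c+\gamma g_\infty(c)$ uniformly on $J$. The limit has the unique minimizer $\bar c$ and the minimum $\psi'(\theta)$. Hence $I_n(x_n)=\gamma n+o(n)$. Then $F_{n,I_n(x_n)}/n$ has the same uniform limit, so $c_n(x_n)\to\bar c$.
\end{proof}

\subsection{An integrable error function}
All errors will be bounded by one function of $I_n(x)$. The main point is that this function is integrable whether or not \eqref{llogl} holds. Let $\kappa:=\delta/(2\theta+2\delta)$.

\begin{lemma}\label{eps}
There is an integrable function $\vep:\R\to(0,\infty)$ such that $\vep(v')\leq e^{\kappa|v-v'|}\vep(v)$ for all $v,v'$, and such that for $v,h\geq0$,
\begin{gather}
\rho([v-h,v+h])\leq Ce^{\kappa h}\vep(v),\label{eps1}\\
\frac{1+\int_{(0,v]}z\rho(\dd z)}{(1+v)^2}+B(v)\bP(W>B(v))+\frac{\E(\bar W^2;W\leq B(v))}{B(v)}\leq C\vep(v).\label{eps2}
\end{gather}
In particular, $\vep$ is bounded and tends to $0$ at infinity.
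\end{lemma}
\begin{proof}
For an integer $j\geq0$, let $a_j$ be $\rho([j,j+1])$ plus the supremum of the left side of \eqref{eps2} over $v\in[j,j+1]$. If $\sum_ja_j<\infty$, then $\vep(v):=\sum_ja_je^{-\kappa|v-j|}$ has all the required properties.

The first term of \eqref{eps2} is summable because $\rho$ is finite and $z\sum_{j+1\geq z}(1+j)^{-2}\leq C$. Since $e\leq B(j+1)/B(j)\leq2e$, the other two terms contribute at most
\[\E\sum_{j:B(j)<W}B(j+1)+\E\sum_{j:B(j+1)\geq W}\frac{\bar W^2}{B(j)}\leq C\E W+C\E\Big(\frac{\bar W^2}W;W>0\Big).\]
This is finite, as $\bar W^2\leq CW\sum_{|u|=1}e^{\theta V(u)+4\delta|V(u)|}$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{One-step estimates}
In this subsection, $(n,x)\in\cC_5$ with $n\geq2$, and all estimates are uniform in $(n,x)$. We write
\[w=I_n(x),\quad c=c_n(x),\quad t=t_w(c),\quad m=\psi_w'(t),\quad\gamma_w=\gamma_w(c)=t(m-c),\quad H=F_{n,w}''(c).\]
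By Lemmas \ref{cone} and \ref{eps}, $H\asymp n$ and $n^{-2}\leq C\vep(w)$. For $y\in\R$, we set $Y:=1+|y|$, $E(y):=Y^4e^{\delta|y|/2}$ and
\[d=d(y):=w-I_{n-1}(x-y),\qquad b=b(y):=c_{n-1}(x-y)-c.\]

\begin{lemma}\label{step}
For all $y\in\R$, we have $|b|\leq CY/n$ and
\begin{align}
b&=-\frac{t(y-m)}{\gamma_wH}+O\Big(E(y)\Big(\frac{\vep(w)}n+\frac1{n^2}\Big)\Big),\label{bexp}\\
d&=ty-\psi_w(t)-\frac{t^3(y-m)^2}{2\gamma_w^2H}+O(E(y)\vep(w)).\label{dexp}
\end{align}
Moreover,
\begin{equation}\label{Hexp}
\frac{t^3\psi_w''(t)}{\gamma_w^2H}=\frac1n+O(\vep(w)).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{lip}, $\kappa|d|\leq\delta|y|/2+C$. So \eqref{eps1} gives $\rho_y:=\rho([w-|d|,w+|d|])\leq Ce^{\delta|y|/2}\vep(w)$. Let $F:=F_{n,w}$ and $\Pi(c'):=c'+\int_{w-d}^wg_v(c')\dd v$, so that $F_{n-1,w-d}=F-\Pi$. We have $|\Pi'|+|\Pi''|\leq CY$ on $J$, and by \eqref{gvar},
\begin{equation}\label{Pi}
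\Pi(c)=c+d/t+O(Y\rho_y),\qquad\Pi'(c)=1-d/\gamma_w+O(Y\rho_y).
\end{equation}
The points $c$ and $c+b$ minimize $F$ and $F-\Pi$ respectively. Hence
\[nb^2/C\leq F(c+b)-F(c)\leq\Pi(c+b)-\Pi(c)\leq CY|b|,\]
which gives $|b|\leq CY/n$. If $c+b$ is interior to $J$, then $F'(c+b)=\Pi'(c+b)$. As $|F'''|\leq Cn$, it follows that
\begin{equation}\label{Hb}
Hb=\Pi'(c)+O(Y^2/n).
\end{equation}
Otherwise $|b|\geq\eta$, so $Y\geq n/C$, and \eqref{Hb} holds because $Hb$ and $\Pi'(c)$ are both $O(Y)$.

Next, $x=F(c)$ and $x-y=F(c+b)-\Pi(c+b)$. Taylor's formula and \eqref{Hb} give $y=\Pi(c)+\frac12Hb^2+O(Y^3/n^2)$. By \eqref{Pi}, this means
\begin{equation}\label{d0}
d=t(y-c)-\tfrac t2Hb^2+O(Y\rho_y+Y^3/n^2).
\end{equation}
In particular, $1-d/\gamma_w=-t(y-m)/\gamma_w+O(Y\rho_y+Y^3/n)$. With $b_0:=-t(y-m)/(\gamma_wH)$, we deduce from \eqref{Pi} and \eqref{Hb} that $b-b_0=O(Y\rho_y/n+Y^3/n^2)$. This proves \eqref{bexp}. It also gives $H(b^2-b_0^2)=O(Y^2\rho_y/n+Y^4/n^2)$, so \eqref{dexp} follows from \eqref{d0} and $tc=\psi_w(t)$.

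Finally, let $Q:=\int_0^w\rho((v,w])\dd v=\int_{(0,w]}z\rho(\dd z)$. By \eqref{char} and \eqref{gvar}, $n=w/\gamma_w+O(Q)$ and $H=wg_w''(c)+O(Q)$. Thus $\gamma_wg_w''(c)/H=1/n+O(Q/n^2)$, which implies \eqref{Hexp} by \eqref{gder} and \eqref{eps2}.
\end{proof}

Define
\[U_n(x):=\frac{e^{-I_n(x)}}{\sqrt n},\qquad q_{n,x}(\dd y):=\frac{U_{n-1}(x-y)}{U_n(x)}\mu_w(\dd y),\qquad p_{n,x}:=\frac{q_{n,x}}{q_{n,x}(\R)}.\]
We compare $p_{n,x}$ with the law $\pi_{n,x}(\dd y):=e^{ty-\psi_w(t)}\mu_w(\dd y)$, which has mean $m$ and variance $\psi_w''(t)$.

\begin{lemma}\label{kernel}
There is $n_0\geq2$ such that, for $(n,x)\in\cC_5$ with $n\geq n_0$, and dropping the indices $n,x$,
\begin{gather}
q(\R)=1+O(\vep(w)),\qquad\int e^{2\delta|y|}|p-\pi|(\dd y)\leq C\Big(\vep(w)+\frac1n\Big),\qquad\int e^{2\delta|y|}p(\dd y)\leq C,\label{k1}\\
\Big|\int b\,\dd p\Big|\leq C\Big(\frac{\vep(w)}n+\frac1{n^2}\Big),\qquad\operatorname{Var}_p(b)\geq\frac1{Cn^2},\qquad\int e^{-\kappa d}\dd p\leq1-\frac1C.\label{k2}
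\end{gather}
\end{lemma}
\begin{proof}
Let $z:=d-ty+\psi_w(t)$, so that $q=\sqrt{n/(n-1)}\,e^z\pi$. By \eqref{lip}, both $\pi$ and $e^z\pi$ are bounded by $Ce^{\theta y+\delta|y|}\mu(\dd y)$. By \eqref{dexp}, $|z|\leq CE(y)(\vep(w)+1/n)$, and so $z^2\leq CE(y)^2\vep(w)$. Using $|e^z-1-z|\leq z^2(1+e^z)$, \eqref{dexp} and \eqref{Hexp}, we obtain
\[q(\R)=\sqrt{\frac n{n-1}}\Big(1-\frac1{2n}+O(\vep(w))\Big)=1+O(\vep(w)).\]
The rest of \eqref{k1} follows from $|e^z-1|\leq|z|(1+e^z)$ and $\int e^{\theta y+4\delta|y|}\mu(\dd y)<\infty$.

The first two bounds of \eqref{k2} follow from \eqref{bexp} and \eqref{k1}, for $n_0$ large. For the last one, recall that $e^{-\kappa d}\leq Ce^{\delta|y|/2}$. Then \eqref{dexp} and \eqref{k1} give, uniformly as $n\to\infty$,
\[\int e^{-\kappa d}\dd p=\exp\big(\psi((1-\kappa)t)-(1-\kappa)\psi(t)\big)+o(1).\]
The exponent is continuous and negative for $t\in T$, because $\psi(s)/s$ is strictly increasing on $[\theta-2\delta,\theta+\delta]$.
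\end{proof}

\subsection{An auxiliary Markov chain}
Let $\cC$ be one of the regions $\cC_i$, let $(n,x)\in\cC$, and let $n_0\leq k\leq n$. We define a Markov chain whose time index decreases. It starts from $X_n:=x$, and given $X_n,\dots,X_j$, the step $X_j-X_{j-1}$ has law $p_{j,X_j}$. It is stopped at
\[\tau:=\max\{j\leq n:\ j=k\text{ or }(j,X_j)\notin\cC\}.\]
We call it the chain in $\cC$ with horizon $k$, and we write $w_j:=I_j(X_j)$ and $\Gamma_j:=c_j(X_j)$. Martingales and stopping times refer to this direction of time. If $x\in\bL_n$, then $X_j\in\bL_j$.

\begin{lemma}\label{chain}
There are a sequence $\alpha_k\to0$ and, for each $a>0$, a constant $C_a$, all independent of $(n,x)$, such that
\begin{gather}
\E\sum_{j=\tau+1}^n\vep(w_j)\leq\alpha_k,\label{green}\\
\bP\Big(\max_{\tau\leq j\leq n}|\Gamma_j-\Gamma_n|\geq a\Big)\leq C_ae^{-k/C_a}.\label{confine}
\end{gather}
\end{lemma}
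\begin{proof}
Let $\Xi(w):=\int_w^\infty\vep(v)\dd v$, a bounded function that vanishes at $+\infty$. Lemma \ref{eps} gives $\Xi(w-d)-\Xi(w)\geq\vep(w)(1-e^{-\kappa d})/\kappa$ for $d$ of either sign. By \eqref{k2}, the left side of \eqref{green} is therefore at most $C\E\Xi(w_\tau)$. By \eqref{k1}, outside an event of probability at most $C\sum_{j>k}e^{-2\delta\sqrt j}$, we have $|X_j-X_{j-1}|\leq\sqrt j$ for all $j>\tau$. In that case $w_\tau\geq k/C$ for large $k$, by Lemma \ref{cone} and \eqref{lip}. This proves \eqref{green}.

On $\{j>\tau\}$, the conditional mean of $\Gamma_{j-1}-\Gamma_j$ is bounded in absolute value by
\[\beta_j:=\frac C{j^2}+\frac Cj\int_{j/C}^{Cj}\vep(v)\dd v,\]
because $w_j\asymp j$ and $\vep(w)\leq e^\kappa\int_w^{w+1}\vep(v)\dd v$. By Fubini's theorem, $\sum_j\beta_j<\infty$. If $0<\lambda\leq k/C$, then the bound $|b|\leq CY/j$ and \eqref{k1} show that the conditional mean of $e^{\pm\lambda(\Gamma_{j-1}-\Gamma_j)}$ is at most $\exp(\lambda\beta_j+C\lambda^2/j^2)$. By the maximal inequality for positive supermartingales, the probability in \eqref{confine} is at most
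\[2\exp\Big(-\lambda a+\lambda\sum_{j>k}\beta_j+\frac{C\lambda^2}k\Big).\]
For large $k$ we have $\sum_{j>k}\beta_j\leq a/2$, and it remains to take for $\lambda$ a small multiple of $k$.
\end{proof}

\section{Limit estimates for the renormalized tail}\label{limit}
Let $f_0:\R\to[0,1]$ be non-increasing and vanish on $(L_0,\infty)$ for some $L_0\in\R$. Define
\[f_n(x):=1-\E\prod_{|u|=n}\big(1-f_0(x-V(u))\big),\qquad r_n(x):=\frac{f_n(x)}{U_n(x)}.\]
Each $f_n$ is non-increasing, and $f_n(x)=\bP(M_n\geq x)$ when $f_0=1_{(-\infty,0]}$. This section is devoted to the following result.

\begin{proposition}\label{main}
There is $K(f_0)\in[0,\infty)$ such that $r_n(x_n)\to K(f_0)$ whenever $x_n\in\bL_n$ and $x_n/n\to\psi'(\theta)$. Moreover, $K(1_{(-\infty,0]})>0$, and $K(f_0)\to0$ when $\sup f_0\to0$ with $L_0$ fixed.
\end{proposition}

We first show that $r_n$ is bounded and almost harmonic for the chain. We then show that it is almost constant, first on bounded intervals and then on intervals of length $o(n)$. The constants $C$ in this section depend on $f_0$ only through $L_0$. We write $P_nh(x):=\int h(x-y)p_{n,x}(\dd y)$.

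\begin{lemma}\label{rec}
Let $(n,x)\in\cC_5$ with $n\geq n_0$, and let $w=I_n(x)$. For all $\lambda>0$,
\begin{align}
1+r_n(x)&\leq(1+C\vep(w))\,P_n(1+r_{n-1})(x),\label{up}\\
r_n(x)\wedge\lambda&\geq P_n(r_{n-1}\wedge\lambda)(x)-C(\lambda+\lambda^2)\vep(w).\label{low}
\end{align}
\end{lemma}
\begin{proof}
The branching property gives $f_n(x)=\E[1-\prod_{|u|=1}(1-f_{n-1}(x-V(u)))]$. We bound the bracket by $\sum_uf_{n-1}(x-V(u))$ on $\{W\leq B(w)\}$, and by $1$ elsewhere. This gives
\[r_n(x)\leq q_{n,x}(\R)P_nr_{n-1}(x)+\bP(W>B(w))/U_n(x).\]
Since $w\asymp n$, we have $1/U_n(x)\asymp B(w)$. So \eqref{up} follows from \eqref{eps2} and \eqref{k1}.

Let $\Sigma:=\sum_{|u|=1}(f_{n-1}\wedge\lambda U_{n-1})(x-V(u))$. By \eqref{lip}, $\Sigma\leq C\lambda U_n(x)\bar W$. The bracket is non-negative and at least $1-e^{-\Sigma}\geq\Sigma-\Sigma^2$. Keeping only the event $\{W\leq B(w)\}$, we get
\[r_n(x)\geq q_{n,x}(\R)P_n(r_{n-1}\wedge\lambda)(x)-C\lambda^2U_n(x)\E(\bar W^2;W\leq B(w)).\]
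By \eqref{eps2} and \eqref{k1}, $r_n(x)$ is at least the right side of \eqref{low}. The same is clearly true of $\lambda$.
\end{proof}

\begin{lemma}\label{bounded}
There is $R<\infty$, depending on $f_0$ only through $L_0$, such that $r_n(x)\leq R$ on $\cC_4$. The functions $\tilde r_n:=r_n\wedge R$ satisfy
\begin{equation}\label{harm}
|\tilde r_n(x)-P_n\tilde r_{n-1}(x)|\leq C\vep(I_n(x)),\qquad(n,x)\in\cC_3,\quad n\geq n_0.
\end{equation}
\end{lemma}
\begin{proof}
For $t\in T_0$, Markov's inequality gives $f_n(x)\leq\bP(M_n\geq x-L_0)\leq Ce^{n\psi(t)-tx}$. If $w=I_n(x)>0$, then \eqref{legendre} and \eqref{lambda} yield $r_n(x)\leq C\sqrt n\exp(C\int_0^w\bar\rho(v)\dd v)$. If $w\leq0$, then $r_n(x)\leq\sqrt n$. As $\bar\rho(v)\to0$, it follows from \eqref{lip} that for every $a>0$,
\begin{equation}\label{apriori}
r_n(x)\leq C_ae^{a(n+|x|)},\qquad n\geq1,\quad x\in\R.
\end{equation}

Fix a large $k$. By \eqref{apriori} and Lemma \ref{cone}, $r_n(x)$ is bounded on $\cC_4\cap\{n\leq k\}$. For $(n,x)\in\cC_4$ with $n>k$, consider the chain in $\cC_5$ with horizon $k$. Iterating \eqref{up} and applying the Cauchy--Schwarz inequality, we find a constant $C_1$, independent of $k$, such that
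\[(1+r_n(x))^2\leq\E\Big[\prod_{j=\tau+1}^n(1+C_1\vep(w_j))\Big]\,\E\big[(1+r_\tau(X_\tau))^2\big].\]
We bound the first factor by Khas'minskii's argument. Expanding the product and using the Markov property and \eqref{green}, it is at most $\sum_{i\geq0}(C_1\alpha_k)^i$. We choose $k$ so that this is at most $2$.

For the second factor, \eqref{confine} with horizon $j$ gives $\bP(\tau=j)\leq Ce^{-j/C}$ for $j>k$. On $\{\tau=j\}$ we have $|X_j|\leq Cj+|X_{j+1}-X_j|$. So \eqref{apriori} and \eqref{k1} give $\E[(1+r_j(X_j))^4;\tau=j]\leq C_ae^{aj}$ for every $a>0$ and $j\geq k$. We take $a$ small, apply the Cauchy--Schwarz inequality on each event $\{\tau=j\}$, and sum over $j$. This bounds the second factor uniformly in $(n,x)$.

Now let $(n,x)\in\cC_3$. By Lemma \ref{step}, $(n-1,x-y)\in\cC_4$ unless $1+|y|\geq n/C$. Thus \eqref{apriori}, with $a$ small, and \eqref{k1} give
\[P_n(r_{n-1}-\tilde r_{n-1})(x)\leq Ce^{-n/C}\leq C\vep(I_n(x)).\]
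Combining this with \eqref{up}, and using \eqref{low} with $\lambda=R$, we obtain \eqref{harm}.
\end{proof}

Consider the chain in $\cC_2$ with horizon $k$. By \eqref{harm} and \eqref{green}, every stopping time $\tau^*$ with $\tau\leq\tau^*\leq n$ satisfies
\begin{equation}\label{stop}
|r_n(x)-\E\tilde r_{\tau^*}(X_{\tau^*})|\leq C\alpha_k.
\end{equation}
The stopping time may also depend on a second, independent chain.

\begin{lemma}\label{flat}
For every $L>0$, as $k\to\infty$,
\[\omega_k(L):=\sup\{|r_n(x)-r_n(x')|:n\geq k,\ (n,x),(n,x')\in\cC_2,\ x,x'\in\bL_n,\ |x-x'|\leq L\}\to0.\]
\end{lemma}
\begin{proof}
Take any sequence of such triples $(n,x,x')$ with $n\to\infty$. It suffices to show that $r_n(x)-r_n(x')\to0$ along a subsequence. We may assume that $c_n(x)$ converges to some $c$. Let $t:=t_\infty(c)$ and $\pi(\dd y):=e^{ty-\psi(t)}\mu(\dd y)$.

Fix $i\geq1$. By $i$ applications of Lemma \ref{step} and by \eqref{k1}, the following hold locally uniformly in $z\in\R$: the point $(n-i,x+z)$ eventually lies in $\cC_3$, the law $p_{n-i,x+z}$ tends to $\pi$ in total variation, and
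\[U_{n-i}(x+z)/U_n(x)\to e^{-tz-i\psi(t)}.\]
The functions $z\mapsto f_{n-i}(x+z)/U_n(x)$ are non-increasing, and they are locally bounded along the sequence by Lemma \ref{bounded}. By Helly's theorem, along a subsequence, $\tilde r_{n-i}(x+z)\to h_i(z)\in[0,R]$ for all $i\geq1$ and all $z$, where $e^{-tz}h_i(z)$ is non-increasing. Passing to the limit in \eqref{harm} gives
\[h_i(z)=\int h_{i+1}(z-y)\pi(\dd y).\]
We use this equation to define $h_i$ for $i\leq0$ as well.

The Choquet--Deny theorem \cite{choquet} states that a bounded continuous function on a locally compact abelian group which is harmonic for a probability measure is invariant under translation by the points of its support. If $\mu$ is non-lattice, we apply it on $\Z\times\R$, after convolving in $z$ with an arbitrary continuous function of compact support. The differences of points of $\operatorname{supp}\mu$ generate a dense subgroup of $\R$, so $h_1$ is almost everywhere equal to a constant $h^*$. By monotonicity, $h_1\equiv h^*$, and $\tilde r_{n-1}(x+z)\to h^*$ locally uniformly in $z$. In the lattice case, we apply the theorem on the discrete group $\Z\times(a_0\Z+h_0\Z)$, and reach the same conclusion for $z\in-a_0+h_0\Z$.

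The laws $p_{n,x}$ and $p_{n,x'}$ are tight by \eqref{k1}. Hence \eqref{harm} shows that $r_n(x)$ and $r_n(x')$ both tend to $h^*$.
\end{proof}

\begin{lemma}\label{coupling}
There is a sequence $\zeta_k\to0$ such that, for $k\geq n_0$, $n\geq2k$ and $x,x'\in\bL_n$ with $(n,x),(n,x')\in\cC_1$,
\[|r_n(x)-r_n(x')|\leq\zeta_k+Ck^{1/4}|c_n(x)-c_n(x')|^{1/2}.\]
\end{lemma}
\begin{proof}
Run two independent chains $X,X'$ in $\cC_2$ with horizon $k$, started from $x$ and $x'$. Put $\Delta_j:=\Gamma_j-\Gamma_j'$. For a constant $L\geq1$ chosen below, let $\tau^*$ be the largest $j\leq n$ such that $j=\tau\vee\tau'$ or $j|\Delta_j|\leq L$.

On $\{j>\tau^*\}$, let $e_j:=\vep(w_j)+\vep(w_j')+1/j$. By Lemmas \ref{step} and \ref{kernel}, given the past, the increment $\Delta_{j-1}-\Delta_j$ has mean $O(e_j/j)$, second moment at least $1/(Cj^2)$, and third absolute moment at most $C/j^3$. We apply the inequality
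\[|1+s|^{1/2}\leq1+\frac s2-\frac{s^2}8+C|s|^3,\qquad s\in\R,\]
to $s=(\Delta_{j-1}-\Delta_j)/\Delta_j$. Since $j|\Delta_j|>L$, we can fix $L$ so large that the mean of the cubic term is at most half the mean of $s^2/8$. Then, on $\{j>\tau^*\}$,
\[\E\big(|\Delta_{j-1}|^{1/2}\,\big|\,X_i,X_i',\,i\geq j\big)\leq|\Delta_j|^{1/2}+Cj^{-1/2}e_j-\frac{|\Delta_j|^{-3/2}}{Cj^2}.\]
By \eqref{green}, $\E\sum_{j>\tau^*}j^{-1/2}e_j\leq Ck^{-1/2}$. With $G:=|\Delta_n|^{1/2}+k^{-1/2}$, summation gives
\[\max_{k<j\leq n}\E(|\Delta_j|^{1/2};j>\tau^*)\leq CG,\qquad\sum_{j=k+1}^nj^{-2}\E(|\Delta_j|^{-3/2};j>\tau^*)\leq CG.\]
We have $1\leq k^{1/4}|\Delta_j|^{1/2}+k^{-3/4}|\Delta_j|^{-3/2}$. Averaging over $k<j\leq2k$, we obtain
\[\bP(\tau^*=k)\leq\frac1k\sum_{j=k+1}^{2k}\bP(j>\tau^*)\leq Ck^{1/4}G.\]

By \eqref{confine}, the probability that one of the chains leaves $\cC_2$ is at most $Ce^{-k/C}$. If neither does and $\tau^*>k$, then $|X_{\tau^*}-X'_{\tau^*}|\leq CL$ by Lemma \ref{cone}. Applying \eqref{stop} to both chains, we conclude that
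\[|r_n(x)-r_n(x')|\leq C\alpha_k+\omega_k(CL)+Ce^{-k/C}+Ck^{-1/4}+Ck^{1/4}|\Delta_n|^{1/2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $0<a\leq\eta/2$ and $k\geq n_0$. By Lemma \ref{cone}, if $j\geq2k$ is large enough, then $|c_n(x_n)-\bar c|\leq a$ for all $n\geq j$. Start the chain in $\cC_2$ with horizon $j$ from $(n,x_n)$. With probability at least $1-C_ae^{-j/C_a}$, we have $\tau=j$ and $|\Gamma_j-\bar c|\leq2a$. Hence \eqref{stop} and Lemma \ref{coupling} give
\[\sup_{n\geq j}|r_n(x_n)-r_j(x_j)|\leq C\alpha_j+RC_ae^{-j/C_a}+\zeta_k+Ck^{1/4}a^{1/2}.\]
Letting $j\to\infty$, then $a\to0$, then $k\to\infty$, we see that $r_n(x_n)$ is a Cauchy sequence. Interlacing two sequences shows that the limit does not depend on $(x_n)$.

For the remaining claims, we use the chain in $\cC_2$ with a large horizon $k$, started from $(n,x_n)\in\cC_1$. With probability at least $1-Ce^{-k/C}$, it ends at time $k$ in the compact set $\mathcal K_k:=\{x:(k,x)\in\cC_2\}$.

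Let $f_0=1_{(-\infty,0]}$. By Lemma \ref{cone} and monotonicity, $f_k$ is bounded away from $0$ on $\mathcal K_k$. So $\lambda:=1\wedge\inf_{\mathcal K_k}r_k>0$. Iterating \eqref{low} gives $r_n(x_n)\geq\lambda(1-Ce^{-k/C}-C\alpha_k)$, which is positive for a suitable fixed $k$. Thus $K(f_0)>0$.

For general $f_0$, we have $f_k(x)\leq(\sup f_0)\,\E Z_k([x-L_0,\infty))$. Then \eqref{stop} gives $K(f_0)\leq C_k\sup f_0+Ce^{-k/C}+C\alpha_k$, with constants that depend on $f_0$ only through $L_0$. This proves the last claim.
\end{proof}

\section{Proof of main results}\label{proofs}
\subsection{Proof of Theorems \ref{th1} and \ref{th2}}
Theorem \ref{th1} is Proposition \ref{main} for $f_0=1_{(-\infty,0]}$, with $K:=K(1_{(-\infty,0]})$.

\begin{proof}[Proof of Theorem \ref{th2}]
For fixed $z\geq0$, we use \eqref{dexp} to compare both $I_n(x_n+z)$ and $I_n(x_n)$ with $I_{n-1}(x_n)$. This gives $I_n(x_n+z)-I_n(x_n)\to\theta z$, so by Theorem \ref{th1},
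\begin{equation}\label{over}
\bP(M_n\geq x_n+z\mid M_n\geq x_n)\to e^{-\theta z}.
\end{equation}

Let $N_n:=\sum_{|u|=n}\delta_{V(u)-x_n}$. Let $\mathcal A$ be the convex cone of bounded, continuous, non-decreasing functions that vanish near $-\infty$. For $\phi\in\mathcal A$, put $f^\phi(x):=1-e^{-\phi(-x)}$ and $\hat f^\phi:=f^\phi\vee1_{(-\infty,0]}$. For these two initial conditions, $f_n(x_n)$ equals $1-\E e^{-N_n(\phi)}$ and $1-\E(e^{-N_n(\phi)};M_n<x_n)$ respectively. Proposition \ref{main} gives
\[\E\big(e^{-N_n(\phi)}\mid M_n\geq x_n\big)\to\frac{K(\hat f^\phi)-K(f^\phi)}K\geq1-\frac{K(f^\phi)}K.\]
Moreover, $K(f^{\lambda\phi})\to0$ as $\lambda\to0$. By the continuity theorem for Laplace transforms, the conditional law of $(N_n(\phi_1),\dots,N_n(\phi_j))$ converges for all $\phi_1,\dots,\phi_j\in\mathcal A$.

Every continuous function with compact support in $(-\infty,\infty]$ is a uniform limit of differences of elements of $\mathcal A$, supported in a common half-line. So the conditioned $N_n$ converges in law, for the vague topology on $(-\infty,\infty]$, to a point process $N$ whose law does not depend on $(x_n)$. In this topology, the largest atom is a continuous function of a non-zero point measure. By \eqref{over}, the largest atom $\mathbf e$ of $N$ is exponential with parameter $\theta$, and in particular finite. Hence the conditioned pair $(\mathcal E_n,M_n-x_n)$ converges to $(D(\theta),\mathbf e)$, where $D(\theta)$ is $N$ shifted by $-\mathbf e$.

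Applying this convergence to the sequence $x_n+z$, we see that the law of $D(\theta)$ given $\{\mathbf e\geq z\}$ does not depend on $z\geq0$. This proves the independence.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}\label{corproof}
Write $w=I_n(x_n)\sim\gamma n$, $\Lambda=\Lambda(\theta,w)$ and $\Lambda'=\partial_t\Lambda(\theta,w)$. By \eqref{lambda}, $\Lambda(\cdot,w)$ and its first two derivatives are $o(n)$, uniformly on $T_0$. The function maximized in \eqref{legendre} thus has derivative $y_n+\Lambda'=o(n)$ at $\theta$, and second derivative $-n(\psi''(t)+o(1))$. Consequently,
\begin{equation}\label{wexp}
w=n\gamma+\theta y_n+\Lambda+(1+o(1))\frac{(y_n+\Lambda')^2}{2\sigma^2n}.
\end{equation}
Let $\bar F(v):=\E(W;W>B(v))$, so that $\psi_v(\theta)=\psi(\theta)+\log(1-\bar F(v))$. Between $\theta$ and $t_v(\bar c)$, the function $\psi_v(t)/t$ increases by $-\theta^{-1}\log(1-\bar F(v))$, and its derivative is $\gamma/\theta^2+O(\bar\rho(v))$. Since $\bar F\leq C\bar\rho$ and $\lambda_v(\theta)=1-\theta/t_v(\bar c)$, we get
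\begin{equation}\label{lexp}
\lambda_v(\theta)=\frac{\bar F(v)}\gamma\big(1+O(\bar\rho(v))\big).
\end{equation}
Also $\ell(z)=\int_0^z\E(W;\log W>s)\dd s$, and the substitution $s=\log B(v)$ gives
\begin{equation}\label{subst}
\int_0^w\bar F(v)\Big(1+\frac1{2(1+v)}\Big)\dd v=\ell(\log B(w))-\ell(\log A).
\end{equation}

\emph{Proof of (i).} Here $\ell$ is concave and unbounded, and $\log B(w)\sim\gamma n$. So \eqref{lexp} and \eqref{subst} give $\Lambda\sim\ell(\gamma n)/\gamma\to\infty$. Choose $s_n=o(n)$ with $s_n\geq\sup_t|\partial_t^2\Lambda(t,w)|$ and $\Lambda'/s_n\to0$. For $h=-\Lambda'/s_n$ and $n$ large,
\[0\leq\Lambda(\theta+h,w)\leq\Lambda-\frac{(\Lambda')^2}{2s_n}.\]
Hence $(\Lambda')^2/n=o(\Lambda)$, and \eqref{wexp} becomes $w=n\gamma+\theta y_n+(1+o(1))\Lambda$. We conclude by Theorem \ref{th1}.

\emph{Proof of (ii).} We may assume $p<1$. Then $\ell'(v)$ and $\bar F(v)$ are $O(v^{-p})$. Fix $\delta_1>0$ with $\psi(\theta\pm\delta_1)<\infty$. If $2\delta<\delta_1$, H\"older's inequality gives $\bar\rho\leq C\bar F^{1-2\delta/\delta_1}$. Since \eqref{explicit} does not involve $\delta$, we may take $\delta$ so small that $\bar\rho(v)=O(v^{-p'})$ for some $p'>1/2$.

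Then $\Lambda$ and $\Lambda'$ are $o(\sqrt n)$. So the last term of \eqref{wexp} is $y_n^2/(2\sigma^2n)+o(1)$, and $\log B(w)=\gamma n+O(\sqrt n)$. It follows that $\ell(\log B(w))-\ell(\gamma n)=O(n^{1/2-p})\to0$. The functions $\bar F\bar\rho$ and $\bar F(v)/(1+v)$ are integrable on $(0,\infty)$. Therefore \eqref{lexp} and \eqref{subst} show that $\Lambda-\ell(\gamma n)/\gamma$ has a finite limit, independent of $(y_n)$. Now \eqref{explicit} follows from \eqref{wexp} and Theorem \ref{th1}.\qed

\subsection{Proof of Theorem \ref{th3}}
We now assume only \eqref{as1}. Replacing $V(u)$ by $\theta V(u)-|u|\psi(\theta)$, we may suppose that $\theta=1$, $\psi(1)=0$ and $\E S_1=\gamma$.

We first recall the backward spine construction. Let $(\hat{\mathcal L}_j,\xi_j)_{j\geq1}$ be i.i.d.\ point processes with a marked atom, with law given by $\E G(\hat{\mathcal L}_1,\xi_1)=\E\sum_{|u|=1}e^{V(u)}G(Z_1,V(u))$. We take $S_j=\xi_1+\dots+\xi_j$ and set $\hat W_j:=\int e^y\hat{\mathcal L}_j(\dd y)$. Then \eqref{llogl} reads $\E\log_+\hat W_1<\infty$. For each atom $y$ of $\hat{\mathcal L}_j-\delta_{\xi_j}$, run an independent branching random walk from $y-S_j$ for $j-1$ generations. Let $\mathcal B_j$ be the point measure of all the resulting particles. Put
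\[D_n:=\delta_0+\sum_{j=1}^n\mathcal B_j,\qquad\chi_n:=\frac{1_{\{D_n((0,\infty))=0\}}}{D_n(\{0\})}.\]
By \cite[Lemma 2.3]{luo}, which requires only that $\psi(\theta)$ and $\psi'(\theta)$ be finite, every measurable $G\geq0$ satisfies
\begin{equation}\label{spine}
\E(e^{M_n}G(M_n);M_n>-\infty)=\E(\chi_nG(S_n)).
\end{equation}
The variables $\chi_n\in[0,1]$ are non-increasing in $n$, so $\E e^{M_n}=\E\chi_n$ decreases to a limit $C(\theta)$. Moreover, $\chi_j=\chi_{j-1}$ unless $\mathcal B_j$ charges $[0,\infty)$, and Markov's inequality gives
\begin{equation}\label{bush}
\bP\big(\mathcal B_j([0,\infty))>0\,\big|\,(\hat{\mathcal L}_i,\xi_i)_{i\geq1}\big)\leq1\wedge\hat W_je^{-S_j}.
\end{equation}

Let $\Phi_{n,x}:=e^{-(S_n-x)}1_{\{S_n\geq x\}}$ and $Q_n:=\sup_x\E\Phi_{n,x}$. Then
\[e^x\E Z_n([x,\infty))=\E\Phi_{n,x},\qquad e^x\bP(M_n\geq x)=\E(\chi_n\Phi_{n,x}).\]
The next lemma replaces the local limit theorem used in \cite{luo}. Its proof uses Hoeffding's projection argument. Let $\mathcal G_k:=\sigma(\hat{\mathcal L}_j,\xi_j,\mathcal B_j:j\leq k)$.

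\begin{lemma}\label{mix}
We have $Q_{n-1}\leq CQ_n$. For fixed $k$ and any integrable $\mathcal G_k$-measurable variable $\zeta$,
\[\sup_x|\E(\zeta\Phi_{n,x})-\E\zeta\,\E\Phi_{n,x}|=o(Q_n).\]
\end{lemma}
\begin{proof}
Choose $a$ with $\bP(\xi_1\in[a,a+1])>0$. The first claim follows from
\[\E\Phi_{n,x+a}\geq e^{-1}\bP(\xi_1\in[a,a+1])\E\Phi_{n-1,x}.\]
Since $\bP(S_n\in[x,x+1])\leq eQ_n$ for all $x$, the weak law of large numbers implies $nQ_n\to\infty$.

Take $\lfloor n/k\rfloor$ disjoint blocks of $k$ variables among $\xi_1,\dots,\xi_n$. The centred conditional expectations of $\Phi_{n,x}$ given the individual blocks have the same law, and they are projections of $\Phi_{n,x}$ on orthogonal subspaces of $L^2$. By Bessel's inequality and $\Phi_{n,x}\leq1$,
\[\operatorname{Var}\big(\E(\Phi_{n,x}\mid\mathcal G_k)\big)\leq Q_n/\lfloor n/k\rfloor=o(Q_n^2).\]
This proves the second claim for bounded $\zeta$. The general case follows by truncation, because $\E(\Phi_{n,x}\mid\mathcal G_k)\leq Q_{n-k}\leq C^kQ_n$.
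\end{proof}

The sufficiency in the next lemma is \cite[Lemma 3.4]{luo}. We include a short proof of it.

\begin{lemma}\label{iff}
We have $C(\theta)>0$ if and only if \eqref{llogl} holds.
\end{lemma}
\begin{proof}
Under \eqref{llogl}, the series $\Sigma:=\sum_j\hat W_je^{-S_j}$ converges almost surely, by the Borel--Cantelli lemma and the law of large numbers. Choose $s$ with $\E(1\wedge e^{-s}\Sigma)\leq1/2$, and then $k$ with $\bP(S_k\geq s)>0$, so that $\bP(M_k\geq s)>0$. By \eqref{bush} and \eqref{spine},
\[C(\theta)\geq\tfrac12\E(\chi_k;S_k\geq s)=\tfrac12\E(e^{M_k};M_k\geq s)>0.\]

Conversely, suppose that $a:=C(\theta)>0$. Let $m_n$ be a median of the measure $e^x\bP(M_n\in\dd x)$, whose mass is at least $a$. By \eqref{spine}, its mass on $(2\gamma n,\infty)$ tends to $0$. So, for large $n$,
\[\E(e^{M_n};M_n\leq m_n)\geq\tfrac a2,\qquad\bP(M_n\geq m_n)\geq\tfrac a4e^{-2\gamma n}.\]
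Rank the atoms of $Z_1$ as $V_1\geq V_2\geq\cdots$. We have $M_{n+1}=\max_i(V_i+M^{(i)})$, where the $M^{(i)}$ are i.i.d.\ copies of $M_n$, independent of $Z_1$. If $M^{(i)}\leq m_n\leq M^{(j)}$ for some $j<i$, then $i$ is not the first index at which this maximum is attained. Therefore, for large $n$,
\begin{align*}
\E e^{M_n}-\E e^{M_{n+1}}&=\E\Big(\sum_ie^{V_i+M^{(i)}}-\max_ie^{V_i+M^{(i)}}\Big)\\
&\geq\frac a2\,\E\sum_ie^{V_i}\Big(1-\big(1-\tfrac a4e^{-2\gamma n}\big)^{i-1}\Big)\geq\frac1C\,\E\sum_{i>1+e^{2\gamma n}}e^{V_i}.
\end{align*}
Summing over $n$ gives $\E\sum_ie^{V_i}\log i<\infty$. Since $\sum_i1/(2i^2)\leq1$, Jensen's inequality with the weights $e^{V_i}/W$ yields
\[W\log W\leq\sum_ie^{V_i}\big(V_i+\log(2i^2)\big).\]
In view of \eqref{as1}, the right side is integrable. This proves \eqref{llogl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
It remains to show that $\sup_x|\E(\chi_n\Phi_{n,x})-C(\theta)\E\Phi_{n,x}|=o(Q_n)$. For fixed $k$, Lemma \ref{mix} gives, uniformly in $x$,
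\begin{equation}\label{fixedk}
\E(\chi_k\Phi_{n,x})=\E\chi_k\,\E\Phi_{n,x}+o(Q_n).
\end{equation}
If $C(\theta)=0$, we conclude by using $0\leq\chi_n\leq\chi_k$ and letting $k\to\infty$.

Otherwise \eqref{llogl} holds, by Lemma \ref{iff}. By \eqref{bush},
\[\E((\chi_k-\chi_n)\Phi_{n,x})\leq\E\Big(\Phi_{n,x};\min_{k\leq j\leq n}\frac{S_j}j<\frac\gamma2\Big)+\sum_{j=k+1}^n\E\big(\Phi_{n,x}(1\wedge\hat W_je^{-\gamma j/2})\big).\]
Under the finite measure $\Phi_{n,x}\dd\bP$, the variables $\xi_1,\dots,\xi_n$ are exchangeable, so $(S_j/j)_{k\leq j\leq n}$ is a reverse martingale. By Doob's inequality and Lemma \ref{mix}, the first term is at most
\[\frac2\gamma\E\big(|S_k/k-\gamma|\Phi_{n,x}\big)\leq\frac2\gamma\big(\E|S_k/k-\gamma|+o(1)\big)Q_n.\]
Conditioning on $(\hat{\mathcal L}_j,\xi_j)$, we bound the sum by $Q_{n-1}\sum_{j>k}\E(1\wedge\hat W_1e^{-\gamma j/2})$. This series converges by \eqref{llogl}. Thus
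\[\lim_{k\to\infty}\limsup_{n\to\infty}Q_n^{-1}\sup_x\E((\chi_k-\chi_n)\Phi_{n,x})=0,\]
and the theorem follows from \eqref{fixedk}.
\end{proof}

\section{Some examples showing the sharpness of the results}\label{examples}
\subsection{The exponent $1/2$}
\begin{proposition}\label{half}
There is a supercritical branching random walk satisfying \eqref{as1}, \eqref{cramer} and $\E(W(\log_+W)^p)<\infty$ for all $p<1/2$, for which \eqref{explicit} fails, even if $\ell(\gamma n)$ is replaced by any other sequence independent of $(y_n)$.
\end{proposition}
\begin{proof}
Let $Z_1=N(\delta_{-1}+\delta_1)$, where $\E N=3/4$ and $\bP(N=j)$ is asymptotic to a positive multiple of $j^{-2}(\log j)^{-3/2}$. Then \eqref{as1} holds for large $\theta$, and $W=N/\E N$ has the stated moments. In the notation of Section \ref{corproof}, $\bar F(v)\sim av^{-1/2}$ for some $a>0$, and $\psi_v=\psi+\log(1-\bar F(v))$.

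By the implicit function theorem, $\lambda_v(t)$ is a smooth function of $(t,\bar F(v))$. At $\bar F=0$ this function vanishes, and its partial derivative in $\bar F$ is $1/(t\psi'(t)-\psi(t))$. Hence $\lambda_v'(\theta)\sim-\theta\sigma^2\gamma^{-2}\bar F(v)$, and $\Lambda'\sim-2a\theta\sigma^2\gamma^{-3/2}\sqrt n$.

Take $x_n,\tilde x_n\in\bL_n$ with $x_n=n\psi'(\theta)+O(1)$ and $\tilde x_n-x_n\sim\sqrt n$. Write $w=I_n(x_n)$ and $\tilde w=I_n(\tilde x_n)$. By \eqref{wexp} and \eqref{lexp}, $\tilde w-w\sim\theta\sqrt n$, and so $\Lambda(\theta,\tilde w)-\Lambda(\theta,w)\to a\theta\gamma^{-3/2}$. Using \eqref{wexp} again, together with Theorem \ref{th1}, we get
\[\log\frac{\bP(M_n\geq x_n)}{\bP(M_n\geq\tilde x_n)}-\theta(\tilde x_n-x_n)\to\frac1{2\sigma^2}-\frac{a\theta}{\gamma^{3/2}}.\]
An estimate of the form \eqref{explicit} would give the limit $1/(2\sigma^2)$.
\end{proof}

\subsection{Failure of the ratio limit}
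\begin{proposition}\label{counter}
There is a non-lattice branching random walk satisfying \eqref{as1} and \eqref{llogl}, so that $C(\theta)>0$, for which
\[\liminf_{n\to\infty}\frac{\bP(M_n\geq n\psi'(\theta))}{\E Z_n([n\psi'(\theta),\infty))}=0.\]
\end{proposition}
\begin{proof}
Let $n_1\geq2$ and $n_{j+1}\geq2n_j$ be integers. Define a pair $(\xi,N)$ with the following two outcomes of level $j$, for each $j\geq1$:
\begin{itemize}
\item with probability $n_j^{-3}$, $\xi$ is uniform on $[0,2n_j]$ and $N=\lceil e^{2n_j}\rceil$;
\item with probability $(2^{-j}-n_j^{-2})n_j^{-2}$, $\xi=n_j^2$ and $N=1$.
\end{itemize}
With the remaining probability, $(\xi,N)=(0,1)$ and the level is $0$. Then $\E\xi=1$ and $\E\log N<\infty$. On non-zero point measures, define the law of $Z_1$ by $\E(e^{-\xi}N^{-1};N\delta_\xi\in\cdot)$, and give the remaining mass to $Z_1=0$. For $\theta=1$, the step $S_1$ has the law of $\xi$. So $\psi(1)=0$, $\psi'(1)=\gamma=1$ and $\E(W\log_+W)=\E(\xi+\log N)<\infty$.

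The variable $\xi1_{\{\text{level}<j\}}$ is bounded, has mean less than $1$, and its law depends only on $n_1,\dots,n_{j-1}$. By Hoeffding's inequality, we can choose $n_j$ inductively so that the sum of $n_j$ independent copies of it reaches $n_j$ with probability at most $e^{-\sqrt{n_j}}$.

Let $n=n_j$. A step has level at least $j$ with probability $O(n^{-2})$, so $\bP(0\leq S_{n-1}\leq n)\to1$. Letting the last step be the uniform outcome of level $j$, we obtain
\[\E Z_n([n,\infty))\geq e^{-n-1}\bP(S_n\in[n,n+1])\geq n^{-4}e^{-n}/C.\]
On the other hand, $\E Z_k(\R)\leq1$ for all $k$, and a given particle has a family of level at least $j$ with probability at most $e^{-2n}$. So such a family appears by time $n$ with probability at most $ne^{-2n}$. The expected number of particles of generation $n$ in $[n,\infty)$ whose ancestral families all have level less than $j$ is at most $e^{-n-\sqrt n}$. Hence $\bP(M_n\geq n)\leq ne^{-2n}+e^{-n-\sqrt n}$, and the ratio tends to $0$ along $(n_j)$.
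\end{proof}

\end{document}
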